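\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,esint}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\title[Exact distortion of Minkowski dimension]{The exact distortion of Minkowski dimension by Sobolev mappings on metric spaces}
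\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact subset $E$ of an arbitrary metric measure space and every $1\le p<\infty$, we determine the largest Minkowski dimension of an image of $E$ under a continuous mapping with a $p$-integrable upper gradient. Unless it is infinite, it equals $p\Delta/(p+\Delta)$, where $\Delta$ is the Minkowski dimension of $E$ in the $p$-resistance metric. No doubling condition or Poincar\'e inequality is assumed. When the resistance metric is doubling on $E$, we also find the exact value for mappings into each $\R^m$. We further show that the distortion bound of Chrontsios-Garitsis for compactly H\"older mappings holds between arbitrary metric spaces, for the Hausdorff, Minkowski and intermediate dimensions alike.
\end{abstract}

\maketitle

\section{Introduction}
A Sobolev mapping can send a small set onto a much larger one, and fractal dimensions are a natural way to measure this effect. The subject began with the work of Gehring-V\"ais\"al\"a \cite{GV} on quasiconformal mappings. Kaufman \cite{Kaufman} proved that if $p>n$ and $E\subset\R^n$ is compact, with Hausdorff or upper Minkowski dimension $d_E$, then the image of $E$ under a continuous $W^{1,p}$ mapping has dimension at most $pd_E/(p-n+d_E)$. He also showed that, for each $E$, some mapping into $\R^n$ attains this value. Fraser-Tyson \cite{FT} extended both statements to the upper intermediate dimensions, and Chrontsios-Garitsis-Tyson \cite{CT} extended the bound to the lower Minkowski dimension. We refer to \cite{Tyson} for a survey.

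On metric spaces, Balogh-Tyson-Wildrick \cite{BTW} obtained the bound for the Hausdorff dimension, and its sharpness in Ahlfors regular spaces. The upper Minkowski dimension was treated by Chrontsios-Garitsis \cite{CG}. He introduced the $(p,\alpha)$-compactly H\"older mappings (see Definition \ref{def:CH}) and proved that on proper doubling spaces they satisfy \eqref{eq:CH} below. He deduced that
\begin{equation}\label{eq:old}
\udim_B f(E)\le \frac{p\,d_E}{p-Q+d_E},\qquad d_E=\udim_B E,
\end{equation}
for continuous $f$ with an upper gradient in $L^p_\loc$, $p>Q$, on a proper, locally $Q$-homogeneous space with a $Q$-Poincar\'e inequality. Alvarado and Chrontsios-Garitsis later studied intermediate dimensions and fractional smoothness \cite{AC1}, and identified compactly H\"older with Sobolev mappings on Ahlfors regular spaces \cite{AC2}.

These results rely on a doubling condition. Moreover, outside the Ahlfors regular case they need not give the true amount of distortion, even in weighted Euclidean spaces. We address both points. Our first result removes all assumptions on the spaces from \cite[Theorem 1.1]{CG}.

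\begin{theorem}\label{thm:CH}
Suppose $X$ and $Y$ are arbitrary metric spaces, $p,\alpha\in(0,\infty)$, and $f:X\to Y$ is $(p,\alpha)$-compactly H\"older. Let $\dim$ be the Hausdorff dimension, the upper or lower Minkowski dimension, or any upper or lower intermediate dimension. If $E\subset X$ has compact closure and $\dim E=d_E<\infty$, then
\begin{equation}\label{eq:CH}
\dim f(E)\le\frac{p\,d_E}{\alpha p+d_E}.
\end{equation}
\end{theorem}

The closest earlier statement for the upper intermediate dimensions is \cite[Theorem 1.1]{AC1}. It requires $X$ to be doubling, $X$ and $Y$ to be uniformly perfect, and $f$ to satisfy a stronger condition involving balls of different radii. Its conclusion is the maximum of $d_E$ and the right-hand side of \eqref{eq:CH}.

Our main result replaces \eqref{eq:old} by an equality. Fix a metric measure space $(X,d,\mu)$ and $1\le p<\infty$. Let $S^p(X;Y)$ be the class of continuous mappings $f:X\to Y$ that have an upper gradient in $L^p_\loc(X)$, and let $\En(f)$ be the infimum of $\int_X g^p\,d\mu$ over all upper gradients $g$ of $f$. The \textbf{$p$-resistance metric} is
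$$
\vr(x,y):=\sup\{|u(x)-u(y)|:\ u:X\to\R\text{ continuous},\ \En(u)\le1\}\in[0,\infty].
$$
Thus $\vr(x,y)^{-p}$ is the $p$-capacity between two points, computed with continuous functions. For $p=2$, $\vr^2$ is the effective resistance familiar from analysis on fractals \cite{Kigami}. We write $\dim_B$ in statements that hold both for the upper and for the lower Minkowski dimension, and we set
$$
T_p(s):=\frac{ps}{p+s},\qquad T_p(\infty):=p.
$$

\begin{theorem}\label{thm:main}
Suppose $(X,d,\mu)$ is an arbitrary metric measure space, $1\le p<\infty$, and $E\subset X$ is compact. If $E$ is a finite union of sets of finite $\vr$-diameter, then
\begin{equation}\label{eq:main}
\max\{\dim_B f(E):\ Y\text{ a metric space},\ f\in S^p(X;Y)\}=T_p\big(\dim_B(E,\vr)\big).
\end{equation}
Otherwise the maximum is $\infty$. In both cases a single continuous $f\in N^{1,p}(X;\ell^2)$ attains the maximum for the upper and the lower Minkowski dimension.
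\end{theorem}

In particular, a bound $\vr(x,y)\le C|x-y|^{1-Q/p}$ on $E$, which concerns only real-valued functions and pairs of points, already implies \eqref{eq:old}.

The Hilbert space in Theorem \ref{thm:main} cannot in general be replaced by any $\R^m$ (see Proposition \ref{prop:star}). If $\vr$ is doubling, however, the problem can be solved for every Euclidean target. The answer involves the dimension profiles $\dim_B^a$ of Falconer-Howroyd \cite{FH,Falconer}, recalled in Section \ref{sec:background}, with the convention $\dim_B^\infty=\dim_B$.

\begin{theorem}\label{thm:Rm}
In the setting of Theorem \ref{thm:main}, suppose $(E,\vr)$ is bounded and doubling. For $m\in\N$, let $a=mp/(p-m)$ if $m<p$, and $a=\infty$ if $m\ge p$. Then
$$
\max\{\dim_B f(E):\ f\in S^p(X;\R^m)\}=T_p\big(\dim_B^a(E,\vr)\big).
$$
\end{theorem}

Under the assumptions of \cite[Theorem 1.2]{CG}, and in fact under weaker ones, these formulas become explicit.

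\begin{corollary}\label{cor:PI}
Suppose $(X,d,\mu)$ is locally $Q$-homogeneous and supports a $p$-Poincar\'e inequality, where $p>Q$ and $p\ge1$. Let $E\subset X$ be compact.
\begin{itemize}
\item[(i)] The largest value of $\udim_B f(E)$, over all $Y$ and $f\in S^p(X;Y)$, is $T_p(\Delta)$, where
\begin{equation}\label{eq:Delta}
\Delta=\inf\Big\{s>0:\ \sup_{0<r\le1}\ \sup_{Z}\ \sum_{z\in Z}\Big(\frac{r^p}{\mu(B(z,r))}\Big)^{s/p}<\infty\Big\}
\end{equation}
and $Z$ runs over the $r$-separated subsets of $E$. It is attained with $Y=\R^m$ for every integer $m\ge Q$.
\item[(ii)] If $\mu$ is $Q$-Ahlfors regular, then
$$
\max_{f\in S^p(X;\R^m)}\dim_B f(E)=\frac{p\,d_m}{p-Q+d_m},\qquad
d_m=\begin{cases}\dim_B E,& m\ge Q,\\[2pt] \dim_B^{m(p-Q)/(p-m)}E,& m<Q.\end{cases}
$$
\end{itemize}
\end{corollary}

To our knowledge, the case $m<Q$ of (ii) is new even for $W^{1,p}(\R^n;\R^m)$. As an illustration of (i), take $\R^n$, $n\ge2$, with the weight $|x_n|^\gamma$, $\gamma>0$, and let $E=[0,1]^n$ and $p>n+\gamma$. Then \eqref{eq:old} gives the bound $pn/(p-\gamma)$, while the exact value is the strictly smaller number $\max\{n,\ p(n-1)/(p-\gamma-1)\}$ (see Example \ref{ex:weight}).

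The upper bounds in \cite{Kaufman,CG} come from a stopping-time subdivision of cubes in the source. We instead push the energy forward and cover in the target, so that doubling plays no role. The lower bound in Theorem \ref{thm:main} rests on Lemma \ref{lem:split}. It says that if any two of $n$ points can be separated with energy $1$, then half of the points can be separated simultaneously with energy $O(n)$. For $p=2$ this is close to Foster's theorem on electrical networks \cite{Foster}; see \cite{KK} for a $p$-version of the latter. Our proof adapts the region-growing idea of \cite{LR}, in the point-discarding form known from metric Ramsey theory \cite{BLMN}. The lower bound in Theorem \ref{thm:Rm} combines Assouad's colouring argument \cite{Assouad} with Kaufman's random series, which we analyze through capacities as in \cite{Falconer,FT}.

The paper is organized as follows. Section \ref{sec:background} fixes the notions of dimension and the classes of mappings, and records two lemmas on upper gradients. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:CH}, \ref{thm:main}, \ref{thm:Rm} and Corollary \ref{cor:PI}. Section \ref{sec:final} gives the optimal universal lower bound for Euclidean targets without doubling.

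\section{Background}\label{sec:background}

\subsection{Metric spaces and dimensions}
Distances other than $\vr$ are written $|x-y|$, and $B(x,r)$, $\overline B(x,r)$ denote open and closed balls. The value $\infty$ is allowed for $\vr$. A set is \textit{$r$-separated} if its distinct points are at distance at least $r$. The letters $C,c$ denote positive constants that do not depend on the scales or points under consideration.

For a non-empty metric space $A$, let $N(A,r)\in\N\cup\{\infty\}$ be the least cardinality of a cover of $A$ by sets of diameter at most $r$. The \textit{upper} and \textit{lower Minkowski dimensions} $\udim_B A$, $\ldim_B A$ are the upper and lower limits of $\log N(A,r)/\log(1/r)$ as $r\to0$. For $n\ge2$ put
$$
s_n(A):=\sup_{x_1,\dots,x_n\in A}\ \min_{i\ne j}|x_i-x_j|.
$$
This sequence is non-increasing. It has a finite term exactly when $A$ is a finite union of bounded sets. We have $N(A,r)\ge n$ for $r<s_n(A)$, and $N(A,2r)<n$ for $r>s_n(A)$. Hence, if some $s_n(A)$ is finite,
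\begin{equation}\label{eq:sn}
\frac1{\udim_B A}=\liminf_{n\to\infty}\frac{\log(1/s_n(A))}{\log n},\qquad
\frac1{\ldim_B A}=\limsup_{n\to\infty}\frac{\log(1/s_n(A))}{\log n}.
\end{equation}
By monotonicity, $n$ may be restricted to powers of $2$.

For $\theta\in[0,1]$ and $\de\in(0,1)$, let $H^s_{\de,\theta}(A)$ be the infimum of $\sum_i\rho_i^s$ over countable covers $\{U_i\}$ of $A$ and positive numbers $\rho_i\in[\de^{1/\theta},\de]$ with $\diam U_i\le\rho_i$. Here $\de^{1/0}=0$. The \textit{upper} (resp.\ \textit{lower}) \textit{$\theta$-intermediate dimension} is the infimum of those $s>0$ for which the upper (resp.\ lower) limit of $H^s_{\de,\theta}(A)$ as $\de\to0$ is finite. The value $\theta=0$ gives the Hausdorff dimension, and $\theta=1$ gives the Minkowski dimensions. For subsets of uniformly perfect spaces this is the usual definition \cite{FFK,AC1}.

For $0<a<\infty$, define the capacity $C^a_\rho(A)$ by
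$$
\frac1{C^a_\rho(A)}:=\inf_\sigma\iint\min\Big\{1,\Big(\frac{\rho}{|x-y|}\Big)^a\Big\}\,d\sigma(x)\,d\sigma(y),
$$
where $\sigma$ runs over finitely supported probability measures on $A$. The \textit{upper} and \textit{lower dimension profiles} $\dim_B^aA$ are the upper and lower limits of $\log C^a_\rho(A)/\log(1/\rho)$ as $\rho\to0$ (see \cite{Falconer}). Since $C^a_\rho$ is monotone in $\rho$, it is enough to use $\rho=2^{-k}$. The Cauchy-Schwarz inequality gives, for every such $\sigma$,
\begin{equation}\label{eq:CS}
N(A,r)\cdot(\sigma\times\sigma)\{(x,y):|x-y|\le r\}\ge1,
\end{equation}
so $\dim_B^aA\le\dim_BA$.

The space $A$ is \textit{doubling} if there are $a,C<\infty$ such that
\begin{equation}\label{eq:hom}
\#Z\le C(R/\rho)^a\quad\text{for all $0<\rho\le R$ and all $\rho$-separated }Z\subset B(x,R).
\end{equation}
If $A$ is bounded and satisfies \eqref{eq:hom}, then the uniform measure on a maximal $\rho$-separated set gives $C^a_\rho(A)\ge cN(A,2\rho)/\log(1/\rho)$ for small $\rho$, by summing over dyadic annuli. Therefore
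\begin{equation}\label{eq:profile}
\dim_B^aA=\dim_BA\quad\text{if $A$ is bounded and satisfies \eqref{eq:hom}.}
\end{equation}

\subsection{Mappings between metric spaces}
We write $|f|_{\alpha,B}$ for the least $\alpha$-H\"older constant of $f$ on a set $B$.

\begin{definition}[\cite{CG}]\label{def:CH}
A mapping $f:X\to Y$ is \textit{$(p,\alpha)$-compactly H\"older} if to each compact $K\subset X$ and each $\eps\in(0,1)$ there correspond $r_K,C_K>0$ with the following property. Whenever balls $B(x_i,r)$ of a common radius $r<r_K$ meet $K$ and cover it, and the balls $B(x_i,\eps r)$ are pairwise disjoint, we have $\sum_i|f|^p_{\alpha,B(x_i,r)}\le C_K$.
\end{definition}

A \textit{metric measure space} is a separable metric space with a Borel measure that is positive and finite on balls. A Borel function $g:X\to[0,\infty]$ is an \textit{upper gradient} of $f$ if $|f(\gamma(0))-f(\gamma(1))|\le\int_\gamma g\,ds$ for all rectifiable curves $\gamma:[0,1]\to X$. We write $g\in L^p_\loc$ if $g^p$ is integrable near each point. For a Banach space $V$, the Newtonian space $N^{1,p}(X;V)$ consists of the $f\in L^p(X;V)$ with $\En(f)<\infty$ (see \cite{HKST}). The following facts are immediate from the definitions.
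\begin{itemize}
\item[(E1)] If $\varphi$ is $L$-Lipschitz, then $\En(\varphi\circ f)\le L^p\En(f)$.
\item[(E2)] For real functions $u_1,\dots,u_k$, both $\max_iu_i$ and $(u_1,\dots,u_k):X\to\ell^\infty_k$ have energy at most $\sum_i\En(u_i)$. Indeed, one can use $\max_ig_i$ as an upper gradient.
\item[(E3)] If $\sum_kf_k$ converges uniformly, then $\En(\sum_kf_k)^{1/p}\le\sum_k\En(f_k)^{1/p}$.
\item[(E4)] If $u:X\to\R$ is continuous and $\vr(x,y)<\infty$, then $|u(x)-u(y)|\le\vr(x,y)\En(u)^{1/p}$.
\end{itemize}

Every metric space embeds isometrically in a Banach space. So the next lemma allows us to assume $\En(f)<\infty$ when we study images of compact sets.

\begin{lemma}\label{lem:cutoff}
Let $V$ be a Banach space, $f\in S^p(X;V)$, and let $E\subset X$ be compact. Then $f$ agrees on $E$ with a continuous mapping in $N^{1,p}(X;V)$.
\end{lemma}

\begin{proof}
Let $g\in L^p_\loc$ be an upper gradient of $f$. Choose $\eta,M>0$ so that $|f|\le M$ and $g^p$ is integrable on $U=\{\dist(\cdot,E)<3\eta\}$. Put $\psi=\min\{1,(2-\dist(\cdot,E)/\eta)_+\}$. Then $\psi f$ is bounded, has bounded support, and has the upper gradient $(g+M/\eta)\chi_U$. For curves in $U$ the last claim follows from the triangle inequality. Any other curve can be cut at the first and last times at which $\psi$ vanishes.
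\end{proof}

\begin{lemma}\label{lem:key}
Let $f:X\to Y$ be continuous with upper gradient $g$, and let $\nu$ be the image of $g^p\,d\mu$ under $f$. If $\vr(x,x')<\infty$ and $0<r\le|f(x)-f(x')|$, then
\begin{equation}\label{eq:key}
r^p\le\vr(x,x')^p\,\nu\big(B(f(x),r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=(r-|f(\cdot)-f(x)|)_+$ and $U=\{u>0\}=f^{-1}(B(f(x),r))$. We claim that $g\chi_U$ is an upper gradient of $u$. Suppose $u(\gamma(0))>u(\gamma(1))$, and let $t$ be the first time with $u(\gamma(t))=u(\gamma(1))$. Then $\gamma([0,t))\subset U$, so
$$
u(\gamma(0))-u(\gamma(1))\le\int_{\gamma|_{[0,t]}}g\,ds\le\int_\gamma g\chi_U\,ds.
$$
Hence $\En(u)\le\nu(B(f(x),r))$. Since $u(x)=r$ and $u(x')=0$, (E4) applies.
\end{proof}

Taking for $f$ the identity and $g=1$, we get
\begin{equation}\label{eq:lower}
\vr(x,y)\ge\phi(x,|x-y|)\quad\text{for }x\neq y,\qquad\text{where }\phi(x,r):=\frac{r}{\mu(B(x,r))^{1/p}}.
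\end{equation}
In particular, $\vr$ separates points. It clearly satisfies the triangle inequality.

The space $(X,d,\mu)$ is \textit{locally $Q$-homogeneous} if for each compact $K$ there are $C,R_0>0$ such that
\begin{equation}\label{eq:Qhom}
\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r))\qquad\text{for }x\in K,\ 0<r\le R<R_0.
\end{equation}
It is \textit{$Q$-Ahlfors regular} if $\mu(B(x,r))\simeq r^Q$ for $0<r<\diam X$. It supports a \textit{$p$-Poincar\'e inequality} if there are $C,\lambda\ge1$ such that
$$
\fint_B|u-u_B|\,d\mu\le C\diam B\,\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
$$
for all balls $B$, all bounded continuous $u$ and all upper gradients $g$ of $u$. Here $u_B$ is the mean of $u$ on $B$. By H\"older's inequality, a $Q$-Poincar\'e inequality implies this for $p>Q$.

\section{Distortion of dimensions}\label{sec:proofs}

\subsection{Compactly H\"older mappings}
We first construct a measure on $Y$ that plays the role of $\nu$ in \eqref{eq:key}, and then use it to transfer covers of $E$ to covers of $f(E)$.

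\begin{lemma}\label{lem:CHmeasure}
Let $f:X\to Y$ be $(p,\alpha)$-compactly H\"older, $K\subset X$ compact, and $0<\beta<\alpha$. There are $\rho_0>0$ and a finite Borel measure $\nu$ on $Y$ such that
\begin{equation}\label{eq:keyCH}
r^p\le|x-x'|^{\beta p}\,\nu\big(B(f(x),r)\big)
\end{equation}
whenever $x,x'\in K$, $|x-x'|<\rho_0$ and $0<r\le|f(x)-f(x')|$.
\end{lemma}

\begin{proof}
Let $Z_j$ be a maximal $2^{-j}$-separated subset of $K$, and put $\omega_j(z)=\diam f(B(z,2^{2-j}))$. Definition \ref{def:CH} with $\eps=1/8$ gives $j_0$ such that $\sum_{z\in Z_j}\omega_j(z)^p\le C2^{-j\alpha p}$ for $j\ge j_0$. It also shows that $f$ is continuous on $K$. Let $\rho_0=2^{-j_0}$ and define the finite measure
$$
\nu=\sum_{j\ge j_0}2^{j\beta p}\sum_{z\in Z_j}\omega_j(z)^p\,\de_{f(z)}.
$$
Given $x,x',r$ as in the statement, let $w$ be a point nearest to $x$ in the compact set $\{w\in K:|f(w)-f(x)|\ge r\}$. Then $0<|x-w|\le|x-x'|$. Choose $j\ge j_0$ with $2^{-j}\le|x-w|<2^{1-j}$, and $z\in Z_j$ with $|x-z|<2^{-j}$. Since $z$ is closer to $x$ than $w$ is, $f(z)\in B(f(x),r)$. Since $x,w\in B(z,2^{2-j})$, we have $\omega_j(z)\ge r$. Thus $\nu(B(f(x),r))\ge2^{j\beta p}r^p\ge|x-x'|^{-\beta p}r^p$.
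\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
Let $\theta\in[0,1]$ be the parameter of the dimension in question. Fix $\beta\in(0,\alpha)$ and apply Lemma \ref{lem:CHmeasure} to $K=\overline E$. For $s>d_E$, put $\gamma=\beta+s/p$ and $t=s/\gamma$.

Let $\de$ be small, and let $\{U_i\}$, $\{\rho_i\}$ be admissible for $H^s_{\de,\theta}(E)$, with $U_i\subset E$. Put $r_i=\rho_i^\gamma$, so that $r_i^t=\rho_i^s$ and $r_i^p=\rho_i^{\beta p}r_i^t$. Call $i$ \textit{light} if $\nu(B(f(x),r_i))<r_i^t$ for some $x\in U_i$, and \textit{heavy} otherwise.

If $i$ is light and $x$ is such a point, then $f(U_i)\subset B(f(x),r_i)$. Otherwise \eqref{eq:keyCH} would give $r_i^p<\rho_i^{\beta p}r_i^t$, which is false. Next, apply the $5B$-covering lemma \cite[Theorem 1.2]{Heinonen} to the balls $B(y,r_i)$ with $i$ heavy and $y\in f(U_i)$. We obtain disjoint balls among them whose fivefold enlargements cover all the heavy $f(U_i)$. The $t$-th powers of their radii sum to at most $\nu(Y)$.

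Altogether, $f(E)$ is covered by countably many sets $V_k$ with $\diam V_k\le10r'_k$, where
$$
r_k'\in[\de^{\gamma/\theta},\de^\gamma]\qquad\text{and}\qquad\sum_k(r'_k)^t\le\sum_i\rho_i^s+\nu(Y).
$$
Put $\de'=10\de^\gamma$. The numbers $\max\{10r_k',(\de')^{1/\theta}\}$ are admissible for $H^t_{\de',\theta}(f(E))$ and are at most $C(\theta)r_k'$. Hence
$$
H^t_{\de',\theta}(f(E))\le C\big(H^s_{\de,\theta}(E)+\nu(Y)\big)
$$
for all small $\de$. Taking upper or lower limits gives $\dim f(E)\le t=ps/(\beta p+s)$. Now let $s\to d_E$ and $\beta\to\alpha$.
\end{proof}

\subsection{Newtonian-Sobolev mappings}
From now on $(X,d,\mu)$ is an arbitrary metric measure space and $1\le p<\infty$. The definition of $\vr$ provides one function for each pair of points. Using all of them to separate $n$ points would cost energy of order $n^2$. The next lemma reduces this to order $n$.

\begin{lemma}\label{lem:split}
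There is $K=K(p)$ with the following property. Let $S\subset X$ be a set of $n$ points whose mutual $\vr$-distances exceed $\rho>0$. Then there are $S'\subset S$ with $\#S'\ge n/2$ and finitely many continuous functions $u_i:X\to\R$ such that $\sum_i\En(u_i)\le Kn$ and
$$
\max_i|u_i(x)-u_i(y)|\ge\rho\qquad\text{for all distinct }x,y\in S'.
$$
\end{lemma}

\begin{proof}
Set
$$
\tau=\frac{2p}{2p+1},\quad\kappa=\frac{2-2^\tau}2,\quad M=\sum_{l\ge0}\Big(1+\frac{2^{l(1-\tau)}}{\kappa}\Big)2^{-l\tau/p},\quad K=\frac{(2M)^p}{2\kappa}.
$$
The series converges because $1-\tau<\tau/p$. We prove by induction on $n$ the stronger bounds
\begin{equation}\label{eq:induction}
\#S'\ge\frac{n+n^\tau}2,\qquad\sum_i\En(u_i)\le K(n-n^\tau).
\end{equation}
For $n=1$ take $S'=S$ and the zero function.

Let $n\ge2$. There is a continuous $u$ with $\En(u)\le1$ whose oscillation on $S$ is at least $\rho$. Order $S$ so that the values of $u$ are $v_1\le\dots\le v_n$, and put $q=\lfloor n/2\rfloor+1$. Since $q\ge n+1-q$, one of $v_q-v_1$ and $v_n-v_{n+1-q}$ is at least $\rho/2$. Replacing $u$ by $-u$ if necessary, we assume $v_q-v_1\ge\rho/2$.

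Define $1=a_0<a_1<\dots<a_J=q$ by $a_{j+1}=\min\{q,\ a_j+1+\lfloor\kappa a_j^\tau\rfloor\}$. At most $1+2^{l(1-\tau)}/\kappa$ of the $a_j$ with $j<J$ lie in $[2^l,2^{l+1})$. Hence $\sum_{j<J}a_j^{-\tau/p}\le M$, and some $j<J$ satisfies
$$
v_{a_{j+1}}-v_{a_j}\ge\frac{\rho}{2M}\,a_j^{-\tau/p}.
$$
Let $A$ consist of the first $a:=a_j$ points of $S$, and let $B$ consist of the $b$ points with index at least $a_{j+1}$. Then $b\ge n-q+1\ge q-1\ge a$. The number of remaining points is $e:=n-a-b\le\kappa a^\tau$. The function $w=2Ma^{\tau/p}u$ differs by at least $\rho$ between any point of $A$ and any point of $B$, and $\En(w)\le2\kappa Ka^\tau$.

Apply the inductive hypothesis to $A$ and to $B$. Let $S'$ be the union of the two resulting subsets, and take the two resulting families of functions together with $w$. These functions separate the points of $S'$ as required. By concavity and $b\ge a$, we have $a^\tau+b^\tau-(a+b)^\tau\ge2\kappa a^\tau$. Also $n^\tau\le(a+b)^\tau+e$. Thus
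$$
a^\tau+b^\tau\ge n^\tau+2\kappa a^\tau-e.
$$
It follows that
$$
2\,\#S'\ge a+b+a^\tau+b^\tau\ge n+n^\tau+2(\kappa a^\tau-e)\ge n+n^\tau,
$$
and that the total energy is at most
$$
K(a+b-a^\tau-b^\tau)+2\kappa Ka^\tau\le K(n-n^\tau).
$$
This proves \eqref{eq:induction}.
\end{proof}

We can now prove a two-sided version of Theorem \ref{thm:main} at each scale, with constants that depend only on $p$.

\begin{proposition}\label{prop:scale}
There is $c_p>0$ such that the following hold for all $E\subset X$ and $n\ge2$.
\begin{itemize}
\item[(i)] If $f:X\to Y$ is continuous, and $\En(f)$ and $s_n(E,\vr)$ are finite, then
$$
s_{2n}(f(E))\le2\,\En(f)^{1/p}\,n^{-1/p}\,s_n(E,\vr).
$$
\item[(ii)] If $0<h<c_p\,n^{-1/p}s_{2n}(E,\vr)$, then there are $x_1,\dots,x_n\in E$ and a continuous $f:X\to\ell^1_n$ with $\En(f)\le1$, $|f|\le h$ and $f(x_i)=he_i$, where $e_1,\dots,e_n$ is the standard basis.
\end{itemize}
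\end{proposition}

\begin{proof}
(i) Let $G>\En(f)$. Choose an upper gradient $g$ with $\int g^p\,d\mu\le G$, and let $\nu$ be as in Lemma \ref{lem:key}. Suppose $f(x_1),\dots,f(x_{2n})$ are $h$-separated, with $x_i\in E$. The balls $B(f(x_i),h/2)$ are disjoint, so at least $n$ of them have $\nu$-measure at most $G/n$. By \eqref{eq:key}, the corresponding points $x_i$ have mutual $\vr$-distances at least $(h/2)(n/G)^{1/p}$. Hence $h\le2(G/n)^{1/p}s_n(E,\vr)$.

(ii) Let $c_p=(2K)^{-1/p}/2$ and $\rho=hn^{1/p}/c_p<s_{2n}(E,\vr)$. By Lemma \ref{lem:split} and (E2), there are $x_1,\dots,x_n\in E$ and a continuous $F:X\to\ell^\infty_k$ such that $\En(F)\le2Kn$ and the points $y_i=F(x_i)$ are $\rho$-separated. Define
$$
\Phi:\ell^\infty_k\to\ell^1_n,\qquad\Phi(y)=\big((\rho/2-|y-y_i|)_+\big)_{i=1}^n.
$$
At most one coordinate of $\Phi(y)$ is non-zero. If $y\in B(y_i,\rho/2)$ and $y'\in B(y_j,\rho/2)$ with $i\ne j$, then
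$$
|\Phi(y)-\Phi(y')|=\rho-|y-y_i|-|y'-y_j|\le|y-y'|.
$$
For all other pairs, $\Phi(y)$ and $\Phi(y')$ differ in at most one coordinate. So $\Phi$ is $1$-Lipschitz, and $f=(2Kn)^{-1/p}\,\Phi\circ F$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $E$ is infinite. Suppose first that $E$ is a finite union of $\vr$-bounded sets, so that $s_n(E,\vr)<\infty$ for large $n$. Let $f\in S^p(X;Y)$. By Lemma \ref{lem:cutoff} we may assume $\En(f)<\infty$. Then Proposition \ref{prop:scale} (i) and \eqref{eq:sn} give
$$
\frac1{\dim_Bf(E)}\ge\frac1p+\frac1{\dim_B(E,\vr)},
$$
which is the upper bound in \eqref{eq:main}.

We construct the extremal mapping in both cases at once. For $k\ge1$ put
\begin{equation}\label{eq:hk}
h_k=\min\Big\{1,\ \frac{c_p}2\,2^{-k/p}\,s_{2^{k+1}}(E,\vr)\Big\}.
\end{equation}
Let $f_k$ be given by Proposition \ref{prop:scale} (ii) with $n=2^k$ and $h=h_k$. Regard the $f_k$ as taking values in mutually orthogonal coordinate blocks of $\ell^2$. This increases neither their norms nor their energies. The series $f=\sum_kk^{-2}f_k$ converges uniformly, so $f$ is continuous, and $\En(f)<\infty$ by (E3). By Lemma \ref{lem:cutoff} we may modify $f$ off $E$ so that $f\in N^{1,p}(X;\ell^2)$. Orthogonality gives
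$$
s_{2^k}(f(E))\ge k^{-2}h_k\qquad\text{for all }k.
$$
If $s_n(E,\vr)$ is eventually finite, then the minimum in \eqref{eq:hk} is eventually the second term, and \eqref{eq:sn} yields $1/\dim_Bf(E)\le1/p+1/\dim_B(E,\vr)$. Otherwise $h_k=1$ for all $k$, and \eqref{eq:sn} yields $\ldim_Bf(E)=\infty$.
\end{proof}

\subsection{Euclidean targets}
The lower bound in Theorem \ref{thm:Rm} needs a bounded number of real functions at each scale. In the next lemma, balls are taken in $(E,\vr)$.

\begin{lemma}\label{lem:colour}
Suppose $(E,\vr)$ is bounded and doubling, and let $\sigma$ be a Borel measure on $(E,\vr)$ of mass at most $2$. There are $L_0\in\N$ and $C_0>0$, depending only on $p$ and the constants in \eqref{eq:hom}, with the following property. For each $R>0$ there are continuous $v_1,\dots,v_{L_0}:X\to[0,2R]$ with $\En(v_l)\le C_0$ such that
$$
\max_l|v_l(x)-v_l(y)|\ge\tfrac12R\,\sigma\big(\overline B(x,R)\big)^{1/p}\qquad\text{if }x,y\in E,\ R/2<\vr(x,y)\le R.
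$$
\end{lemma}

\begin{proof}
We first construct bump functions. Let $r=R/4$ and $z\in E$. For $i\ge0$, let $W_i$ be a maximal $2^{i-2}r$-separated subset of $\{w\in E:2^ir\le\vr(z,w)<2^{i+1}r\}$. These sets have uniformly bounded cardinality and are eventually empty. For $w\in W_i$ choose a continuous $u_w$ with $\En(u_w)\le1$, $u_w(z)=0$ and $u_w(w)\ge2^{i-1}r$. By (E4), $u_w\ge2^{i-2}r$ on $B(w,2^{i-2}r)$. Let $\psi$ be the maximum of $0$ and of all the functions $u_w/(2^{i-2}r)$, and put $b_z=(1-\psi)_+$.

Then $0\le b_z\le1$, $b_z(z)=1$, and $b_z=0$ on $E\setminus B(z,r)$. By (E1) and (E2),
$$
\En(b_z)\le C\sum_{i\ge0}(2^{i-2}r)^{-p}\le(L/r)^p
$$
for some constant $L\ge1$. By (E4), $b_z\ge1/2$ on $B(z,R/(8L))$.

Now let $Z$ be a maximal $R/(8L)$-separated subset of $E$. By doubling, $Z$ splits into a bounded number $L_0$ of classes $Z_l$ such that distinct points of one class are more than $3R$ apart. Put
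$$
v_l=\max_{z\in Z_l}\ R\,\sigma(B(z,2R))^{1/p}\,b_z,
$$
with $v_l=0$ if $Z_l$ is empty. The balls $B(z,2R)$, $z\in Z$, have bounded overlap, so (E2) gives $\En(v_l)\le C_0$.

Given $x,y$ as in the statement, choose $l$ and $z\in Z_l$ with $\vr(x,z)<R/(8L)$. Then $\overline B(x,R)\subset B(z,2R)$, so $v_l(x)\ge\frac12R\,\sigma(\overline B(x,R))^{1/p}$. On the other hand, $3R/8<\vr(y,z)<9R/8$. So $y$ is at distance more than $R/4$ from every point of $Z_l$, and $v_l(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rm}]
\textit{Upper bound.} For $m\ge p$ this is Theorem \ref{thm:main}, so let $m<p$. By Lemma \ref{lem:cutoff} and scaling, we may assume that the measure $\nu$ of Lemma \ref{lem:key} has mass at most $1$. Fix $s>0$ and a small $\rho$ with $C^a_\rho(E,\vr)\le\rho^{-s}$. Put $h=\rho^{1+s/p}$, so that $\rho^{-s}=h^{-T_p(s)}$. Let $y_i=f(x_i)$, $1\le i\le n$, be $h$-separated points of $f(E)$. We claim that
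\begin{equation}\label{eq:claim}
n\le C\rho^{-s}\log(1/\rho).
\end{equation}
We may assume $n\ge\rho^{-s}$, which means $\rho\le hn^{1/p}$.

Let $\Lambda=2\cdot7^m$. Call $i$ \textit{bad} if $\nu(B(y_i,r))>\Lambda(r/h)^m/n$ for some $r\ge h$, and \textit{good} otherwise. Choose one such ball for each bad $i$, and select disjoint ones among them, of radii $r_k$, whose triples cover all bad $y_i$. A ball of radius $3r_k$ contains at most $(7r_k/h)^m$ of the $y_i$, and $\sum_k(r_k/h)^m\le n/\Lambda$. So at least $n/2$ indices are good.

If $i$ is good, $j\ne i$ and $r=|y_i-y_j|$, then \eqref{eq:key} gives $r^p\le\vr(x_i,x_j)^p\Lambda(r/h)^m/n$. Since $a(p-m)/p=m$, we get
$$
\Big(\frac{\rho}{\vr(x_i,x_j)}\Big)^a\le\Big(\frac{hn^{1/p}}{\vr(x_i,x_j)}\Big)^a\le\Lambda^{a/p}\Big(\frac h{|y_i-y_j|}\Big)^m.
$$
The $l$-th nearest of the other points to $y_i$ is at distance at least $hl^{1/m}/3$ from it. So the right-hand side sums over $j\ne i$ to at most $C\log(2n)$. Testing the capacity with the uniform measure on the good points $x_i$, we obtain $\rho^s\le C\log(2n)/n$. This proves \eqref{eq:claim}.

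If $s$ exceeds the upper profile, then \eqref{eq:claim} holds for all small $\rho$. If $s$ exceeds the lower profile, it holds along a sequence $\rho\to0$. In either case the corresponding Minkowski dimension of $f(E)$ is at most $T_p(s)$.

\textit{Lower bound.} If $m<p$, let $t=m$. If $m\ge p$, choose $t<p$ so close to $p$ that $(E,\vr)$ satisfies \eqref{eq:hom} with exponent $tp/(p-t)$. In both cases $t\le m$, and by \eqref{eq:profile} we may replace $a$ by $tp/(p-t)$. Thus $a(1-t/p)=t$. After multiplying $\mu$ by a constant, we may assume that $E$ has $\vr$-diameter at most $1/2$. Put $R_j=2^{-j}$.

For $k\ge1$, let $\sigma_k$ be a finitely supported probability measure on $E$ for which the integral in the definition of $C^a_{R_k}(E,\vr)$ is at most $2/C^a_{R_k}(E,\vr)$. Put $\sigma=\sum_kk^{-2}\sigma_k$. Let $v_{j,l}$ be the functions of Lemma \ref{lem:colour} for $\sigma$ and $R=R_j$. Let $\xi_{j,l}$ be independent and uniformly distributed in the unit ball of $\R^m$, and define
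$$
F=\sum_{j\ge1}\sum_{l=1}^{L_0}j^{-2}\,v_{j,l}\,\xi_{j,l}.
$$
By (E3), every realization of $F$ is continuous with $\En(F)<\infty$. Suppose $R_j/2<\vr(x,y)\le R_j$. Condition on all the variables except the one $\xi_{j,l}$ singled out by Lemma \ref{lem:colour}. Since $\min\{1,\eta^m\}\le\eta^t$ for $\eta\geq 0$, we obtain
\begin{equation}\label{eq:smallball}
\mathbb P\big(|F(x)-F(y)|\le h\big)\le\Big(\frac{2j^2h}{R_j\,\sigma(\overline B(x,R_j))^{1/p}}\Big)^t\qquad\text{for all }h>0.
\end{equation}

Fix a rational $s>0$, and consider those $k$ for which $\rho=R_k$ satisfies $C^a_\rho(E,\vr)\ge\rho^{-s}$. Put $h=\rho^{1+s/p}$ and
$$
W_k=(\sigma_k\times\sigma_k)\{(x,y):|F(x)-F(y)|\le h\}.
$$
By the choice of $\sigma_k$,
\begin{equation}\label{eq:mass}
\int\sigma_k(\overline B(x,R))\,d\sigma_k(x)\le2(R/\rho)^a\rho^s\qquad\text{for }R\ge\rho.
\end{equation}
We bound the contribution of pairs with $\vr(x,y)\le\rho$ by \eqref{eq:mass}, and that of the other pairs by \eqref{eq:smallball} and $\sigma\ge k^{-2}\sigma_k$. Jensen's inequality and \eqref{eq:mass} then give
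\begin{align*}
\mathbb E\,W_k&\le2\rho^s+Ck^{4t}\sum_{j<k}\Big(\frac h{R_j}\Big)^t\int\sigma_k(\overline B(x,R_j))^{1-t/p}\,d\sigma_k(x)\\
&\le2\rho^s+Ck^{4t}\sum_{j<k}\Big(\frac h{R_j}\Big)^t\Big(\frac{R_j}\rho\Big)^t\rho^{s(1-t/p)}\ \le\ Ck^{4t+1}\rho^s.
\end{align*}
By Markov's inequality and the Borel-Cantelli lemma, almost surely $W_k\le k^{4t+3}\rho^s$ for all large $k$ under consideration, and this holds for all rational $s$ at once. For such $k$, \eqref{eq:CS} gives
$$
N(F(E),h)\ge k^{-4t-3}\,h^{-T_p(s)},\qquad h=2^{-k(1+s/p)}.
$$
If $s$ is below the upper profile, infinitely many $k$ qualify. If $s$ is below the lower profile, all large $k$ qualify. Hence $\dim_BF(E)\ge T_p(\dim_B^a(E,\vr))$ almost surely.
\end{proof}

\subsection{Spaces with a Poincar\'e inequality}
It remains to compute $\vr$ in the setting of \cite{CG}. Recall the function $\phi$ from \eqref{eq:lower}.

\begin{proof}[Proof of Corollary \ref{cor:PI}]
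Put $\alpha=1-Q/p$. Since $E$ is compact, the measures of balls of any fixed radius centered in $E$ are bounded above and below. So \eqref{eq:Qhom} holds on $E$ for all $R\le10(1+\diam E)$, with a larger constant. In this range,
\begin{equation}\label{eq:phi}
(r/R)\,\phi(x,R)\le\phi(x,r)\le C(r/R)^\alpha\phi(x,R)\qquad\text{for }x\in E,\ r\le R.
\end{equation}
Moreover, $\phi(x,r)\simeq\phi(y,r)$ when $x,y\in E$ and $|x-y|\le r$.

\textit{Step 1: the resistance metric.} We claim that
\begin{equation}\label{eq:rho}
\vr(x,y)\simeq\phi(x,|x-y|)\qquad\text{for distinct }x,y\in E.
\end{equation}
One inequality is \eqref{eq:lower}. For the other, let $u$ be continuous with $\En(u)\le1$. By truncation we may assume that $u$ is bounded. Put $r=|x-y|$. For $z\in\{x,y\}$ and $j\ge0$, the Poincar\'e inequality, \eqref{eq:Qhom} and \eqref{eq:phi} give
$$
|u_{B(z,2^{-j}r)}-u_{B(z,2^{-j-1}r)}|\le C\phi(z,2^{-j}r)\le C2^{-j\alpha}\phi(x,r).
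$$
In the same way $|u_{B(z,r)}-u_{B(x,2r)}|\le C\phi(x,r)$. Summing over $j$ and using the continuity of $u$ proves \eqref{eq:rho}. In particular, $(E,\vr)$ is bounded.

\textit{Step 2: doubling.} Let $Z\subset E$, $\#Z\ge2$, be $\rho$-separated in $\vr$, with $\vr$-diameter at most $2R$. The set $Z$ is finite by \eqref{eq:rho}, \eqref{eq:phi} and compactness. Let $r'$ and $r$ be the smallest and largest $d$-distances in $Z$, and let $z\in Z$ belong to a closest pair. By \eqref{eq:rho} and \eqref{eq:phi},
$$
\rho\le C\phi(z,r')\le C(r'/r)^\alpha\phi(z,r)\le C(r'/r)^\alpha R.
$$
The $d$-balls of radius $r'/2$ centered in $Z$ are disjoint, so \eqref{eq:Qhom} gives $\#Z\le C(r/r')^Q\le C(R/\rho)^{Q/\alpha}$. Thus $(E,\vr)$ satisfies \eqref{eq:hom} with exponent $Qp/(p-Q)$. If $m\ge Q$, the number $a$ in Theorem \ref{thm:Rm} is at least this exponent. So $\dim_B^a(E,\vr)=\dim_B(E,\vr)$ by \eqref{eq:profile}.

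\textit{Step 3: proof of \textup{(i)}.} By Step 2 and Theorems \ref{thm:main} and \ref{thm:Rm}, it suffices to show that $\udim_B(E,\vr)=\Delta$. Let $M(r,s)$ be the supremum of $\sum_{z\in Z}\phi(z,r)^s$ over $r$-separated $Z\subset(E,d)$. This is the inner supremum in \eqref{eq:Delta}.

Let $s>s'>\udim_B(E,\vr)$, and let $Z$ be $r$-separated. By \eqref{eq:lower} and \eqref{eq:phi}, the points $z\in Z$ with $2^{-l-1}<\phi(z,r)\le2^{-l}$ are $c2^{-l}$-separated in $\vr$. So there are at most $C2^{ls'}$ of them. Since $\phi\le C$, only $l\ge-C$ occur. Summing over $l$ gives $M(r,s)\le C$ uniformly in $r$, so $\Delta\le s$.

Conversely, let $s>\Delta$. Since $\phi(z,r)\le Cr^\alpha$, the quantity $M(r,s)$ decays like a positive power of $r$. Hence $\sum_{j\ge0}M(2^{-j},s)<\infty$. For small $\rho$, let $E_j$ be the set of $x\in E$ for which $j\ge0$ is the first index with $\phi(x,2^{-j})\le\rho$. Then $E_0$ is empty, and $\phi(x,2^{-j})>\rho/2$ on $E_j$ by \eqref{eq:phi}. Let $Z_j$ be a maximal $2^{-j}$-separated subset of $(E_j,d)$. By \eqref{eq:rho} and \eqref{eq:phi}, the $\vr$-balls of radius $C\rho$ centered in $\bigcup_jZ_j$ cover $E$. Their number is at most $(\rho/2)^{-s}\sum_jM(2^{-j},s)$. Thus $\udim_B(E,\vr)\le s$.

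\textit{Step 4: proof of \textup{(ii)}.} Now \eqref{eq:rho} reads $\vr(x,y)\simeq|x-y|^\alpha$. Therefore $\dim_B(E,\vr)=\alpha^{-1}\dim_BE$ and $\dim_B^a(E,\vr)=\alpha^{-1}\dim_B^{\alpha a}E$. For $m<Q$ we have $\alpha a=m(p-Q)/(p-m)$. Since $T_p(d_m/\alpha)=pd_m/(p-Q+d_m)$, the claim follows from Theorem \ref{thm:Rm} and Step 2.
\end{proof}

\begin{example}\label{ex:weight}
Let $d\mu=|x_n|^\gamma dx$ on $\R^n$, with $n\ge2$ and $\gamma>0$. Then $\mu(B(x,r))\simeq r^n(|x_n|+r)^\gamma$, so $\mu$ is locally $Q$-homogeneous with $Q=n+\gamma$. The weight is in the Muckenhoupt class $A_Q$, so a $Q$-Poincar\'e inequality holds \cite[Chapter 15]{HKM}. For $E=[0,1]^n$ and $p>Q$,
$$
M(r,s)\simeq r^{s(1-n/p)-(n-1)}\sum_{1\le k\le1/r}(kr)^{-\gamma s/p}.
$$
Up to a logarithmic factor, the last sum is comparable to $\max\{r^{-1},r^{-\gamma s/p}\}$. Hence
$$
\Delta=\max\Big\{\frac{np}{p-n},\frac{(n-1)p}{p-Q}\Big\},\qquad T_p(\Delta)=\max\Big\{n,\frac{p(n-1)}{p-\gamma-1}\Big\}.
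$$
\end{example}

\section{Final Remarks}\label{sec:final}
If $(E,\vr)$ is not doubling, a finite-dimensional target may force a loss of dimension. The worst possible loss can be found exactly.

\begin{proposition}\label{prop:star}
Let $D\in(0,p)$.
\begin{itemize}
\item[(i)] If the maximum in \eqref{eq:main} for the upper Minkowski dimension equals $D$, then for each $m\in\N$ there is $F\in S^p(X;\R^m)$ with $\udim_BF(E)\ge mD/(m+D)$.
\item[(ii)] There are compact $X$ and $E\subset X$ for which that maximum equals $D$, while $\udim_Bf(E)\le mD/(m+D)$ for all $m$ and all $f\in S^p(X;\R^m)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $h_k$ and $f_k:X\to\ell^1_{2^k}$ from the proof of Theorem \ref{thm:main}, with $f_k(x_{k,i})=h_ke_i$. Let $A_k:\ell^1_{2^k}\to\R^m$ be the linear map with $A_ke_i=\xi_{k,i}$, where the $\xi_{k,i}$ are independent and uniform in the unit ball. Then $\|A_k\|\le1$, so $F=\sum_kk^{-2}A_kf_k\in S^p(X;\R^m)$.

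Put $r_k=k^{-2}h_k2^{-k/m}$. For $i\ne j$, conditioning on all variables except $\xi_{k,i}$ shows that $|F(x_{k,i})-F(x_{k,j})|\le r_k$ with probability at most $2^{-k}$. Apply Markov's inequality, the Borel-Cantelli lemma and \eqref{eq:CS} to the uniform measure on $\{x_{k,i}\}_i$. Almost surely, $N(F(E),r_k)\ge2^k/k^2$ for all large $k$. The claim follows, since $\liminf_k\log(1/r_k)/\log2^k=1/D+1/m$.

(ii) Choose $\Delta$ with $T_p(\Delta)=D$. Let $X$ consist of segments $I_i$, $i\ge1$, of length $2^{-i}$, glued at a common endpoint $o$, with the path metric. Give $I_i$ a constant density of total mass $2^{-ip}i^{p/\Delta}$. Let $E$ consist of $o$ and the free endpoints $x_i$. If $g$ is an upper gradient of $f$, then H\"older's inequality gives
\begin{equation}\label{eq:star}
i^{p/\Delta}\,|f(x_i)-f(o)|^p\le\int_{I_i}g^p\,d\mu.
\end{equation}
Equality is achieved by a function that is linear on $I_i$ and zero elsewhere. Hence $\vr(o,x_i)=i^{-1/\Delta}$, and $i^{-1/\Delta}\le\vr(x_i,x_j)\le2i^{-1/\Delta}$ for $i<j$. Thus $\dim_B(E,\vr)=\Delta$, and the maximum in \eqref{eq:main} is $D$.

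Let $f\in S^p(X;\R^m)$, and suppose $|f(x_i)-f(o)|>R$ for $n$ indices $i$. Summing \eqref{eq:star} over them gives $R^pn^{1+p/\Delta}\le C$, that is, $n\le CR^{-D}$. Therefore $N(f(E),h)\le CR^{-D}+C(R/h)^m$ for $h\le R$. Take $R=h^{m/(m+D)}$.
\end{proof}

Taking $m\ge p$ in (ii) shows that the doubling assumption in Theorem \ref{thm:Rm} cannot be dropped.

On complete $Q$-Ahlfors regular spaces with a $p$-Poincar\'e inequality, $p>Q\ge1$, the Banach-valued $(p,1-Q/p)$-compactly H\"older mappings are exactly the continuous mappings in $N^{1,p}_\loc$, by \cite[Theorem 1.1]{AC2}. On such spaces, Corollary \ref{cor:PI} (ii) therefore shows that the Minkowski dimension bounds in Theorem \ref{thm:CH}, with $\alpha=1-Q/p$, are attained for every compact set.

Finally, the proof of Theorem \ref{thm:CH} uses only \eqref{eq:keyCH}. Using \eqref{eq:key} in its place, with $\beta=1$, we get $\dim f(E)\le T_p(\dim(E,\vr))$ for compact $E$ and $f\in S^p(X;Y)$ on any metric measure space. Here $\dim$ may be the Hausdorff or any intermediate dimension, provided $\dim(E,\vr)<\infty$. We do not claim that this bound is attained for those dimensions, and their exact distortion on arbitrary spaces is not determined here.

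\end{document}
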